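# Limits of ramification points in mixed characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Eisenbud and Harris [7] asked where the Weierstrass points of a smooth curve go when it degenerates to a stable curve that is not of compact type. Esteves [8, Thm. 7] gave an answer for the ramification points of any linear system, say of rank $r$. His families have regular total space, nodal special fibre and residue characteristic $0$. He attaches a limit linear system to each component $C_i$ of the special fibre. The limit of the ramification divisor is then the sum of the ramification divisors of these systems, corrected by $(r+1)(r-l_{ij})$ at each point of $C_i\cap C_j$, where $l_{ij}$ is a "connecting number".

In residue characteristic $p>0$ this fails. The pencils $\langle 1,z^p\rangle$ and $\langle 1,z^p-pz\rangle$ have the same reduction, but their ramification points have different limits. We show that the theorem survives in mixed characteristic if the limit linear systems are remembered to a finite order, and we find that order. For a system of rank $r$ and degree $d>r$ on a curve of genus $g$, put
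$$e:=d-2g+1,\qquad c:=\max(0,\,d-g-r),$$
$$b:=\sum_{k\ge1}\beta_k,\qquad \beta_k:=\min\Big(r,\Big\lfloor \frac d{p^k}\Big\rfloor\Big)-\max\Big(0,\Big\lfloor \frac e{p^k}\Big\rfloor-c\Big).$$
Let $\pi$ be a parameter of the base ring. Our main result (Theorem 7) computes the limit ramification cycle from the connecting numbers and the limit linear systems **modulo $p^b\pi$**. The total space need not be regular, and the special fibre may be any reduced curve. If $p=0$ or $b=0$, no thickening is needed, and we recover the formula of [8] (Corollary 8).

The modulus $p^b\pi$ is **the best possible** for all $p,g,r,d$ with $d\ge 2g-1$, and for the canonical system in every genus (Theorem 13). Up to a unit, it is
$$(2g-2)!\,\pi\quad\text{for Weierstrass points,}$$
$$d(d-1)\cdots(d-2g+2)\,\pi\quad\text{for complete systems with } g\ge1,\ d\ge 2g-1.$$

Esteves and Nogueira [9] treated Gorenstein special fibres in characteristic $0$, for limits that are nondegenerate on every component. Amini [1] and Amini, Gierczak and Richman [2] described the specialization of ramification points to the skeleton of a semistable model. In residue characteristic $p$ their general formula involves the reduction of the Wronskian of the generic fibre, which the limit linear series does not determine. Item 2 of Theorem 7 is a version of these formulas for arbitrary reduced fibres, and its proof is formal. The substance of the theorem is item 1, which recovers that reduction from a bounded thickening.

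For pencils the Wronskian measures a different, whose boundedness in mixed characteristic is classical; see [5] for its role on curves. In higher rank the closest result is the estimate of Dwork and Robba [6] for $p$-adic differential equations. It yields our Theorem 4 with the second term of $\beta_k$ omitted. That term and the optimality are new. For complete systems of fixed genus, the exponent coming from [6] grows linearly with $d$, whereas $b=O(\log d)$.

We do not claim optimality for noncanonical systems of degree at most $2g-2$. Also, for $g>0$ our extremal families have non-nodal special fibres, so a smaller modulus may suffice for stable curves.

## 2. Thickened limit linear systems

**Set-up:** Let $R$ be a discrete valuation ring with parameter $\pi$, fraction field $K$ of characteristic $0$, and residue characteristic $p\ge0$. We take $R$ complete with algebraically closed residue field; this can be arranged by an extension that keeps $\pi$ a parameter. If $p=0$, read $p^b$ as $1$. If $p>0$, valuations are denoted by $v$ and normalized by $v(p)=1$.

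Let $s$ and $\eta$ be the closed and generic points of $S:=\operatorname{Spec}R$. Let $C$ be flat and projective over $S$, with $C(\eta)$ a geometrically integral curve of geometric genus $g$, and with $C(s)$ reduced. Let $F$ be the function field of $C$. Let $C_1,\dots,C_t$ be the components of $C(s)$, and $\nu_i\colon\widetilde C_i\to C(s)$ their normalizations.

Let $L_\eta$ be an invertible sheaf of degree $d$ on $C(\eta)$, and $V_\eta\subseteq H^0(L_\eta)$ a subspace of dimension $n:=r+1\geq 1$. We assume $r<d$, since there is no ramification when $r=d$. Intervals always denote sets of integers.

The local ring $O_i$ of $C$ at the generic point of $C_i$ is a discrete valuation ring with parameter $\pi$. Let $L_i$ be a free $O_i$-submodule of rank $1$ of the generic stalk of $L_\eta$. It is unique up to a power of $\pi$. Then $V_i:=V_\eta\cap L_i$ is a free $R$-module of rank $n$, and $V_i/\pi V_i$ injects into $L_i/\pi L_i$.

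**Definition:** The *limit linear system on $C_i$ modulo $\pi^m$* is the triple
$$(O_i/\pi^mO_i,\ L_i/\pi^mL_i,\ V_i/\pi^mV_i).$$
If $\sigma$ generates a free $O_i$-module $M$ of rank $1$ and $a\in\mathbf Z$, the *leading part* of $\pi^a\sigma$ is the class of $\sigma$ in $M/\pi M$.

Since $C$ is smooth over $S$ at the generic point of $C_i$, the module $P^r(L_i)$ of principal parts over $R$ is free of rank $n$. Its determinant is $L_i^{\otimes n}\otimes\Omega_{O_i/R}^{\otimes\binom n2}$. Taking jets gives a map
$$J_i\colon V_i\otimes_RO_i\longrightarrow P^r(L_i),$$
whose determinant is the Wronskian. Principal parts commute with base change, so $J_i$ modulo $\pi^m$ depends only on the limit linear system on $C_i$ modulo $\pi^m$.

**Set-up:** For the rest of this section fix $i$, and write $O:=O_i$. Choose $z\in O$ such that $dz$ generates $\Omega_{O/R}$. As $O$ is a localization of an étale $R[z]$-algebra, the operators $D_a:=\frac1{a!}(d/dz)^a$ preserve $O$. Dividing a basis of $V_i$ by a generator of $L_i$, we get a vector $f\in O^n$. The rows of the matrix of $J_i$ are $D_0f,\dots,D_rf$. Let $\rho(m)$ be the rank of $D_0f,\dots,D_{m-1}f$ modulo $\pi$.

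**Lemma 1.** *We have $\rho(d+1)=n$. If $e\ge0$, then $\rho(e)\ge e-c$.*

**Proof.** Normalize $C$ and contract all components of the special fibre but $C_i$. Such contractions exist for normal proper flat curves over a henselian discrete valuation ring [4, §6.7]. This changes neither $O$ nor $f$. The new special fibre $Y$ is irreducible and generically reduced. It has no embedded points, because the total space is normal. So $Y$ is integral, of arithmetic genus $g$.

Extend the pullback of $L_\eta$ to a reflexive sheaf $\mathcal I$ with stalk $L_i$ at the generic point of $Y$. Then $I:=\mathcal I(s)$ is torsion-free of rank $1$, with $\chi(I)=d+1-g$, and $V_i/\pi V_i\subseteq H^0(I)$. For a general point $q\in Y$, the number $\rho(m)$ is the rank of
$$V_i/\pi V_i\longrightarrow I/I(-mq).$$
A nonzero section of $I(-mq)$ gives an injection $\mathcal O_Y(mq)\to I$. Comparing Euler characteristics, we get $m\le d$. Thus $\rho(d+1)=n$.

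If $m\le e$, then $\chi(I(-mq))\ge g>\chi(\omega_Y)$. So there is no nonzero map $I(-mq)\to\omega_Y$, and $H^1(I(-mq))=0$ by duality. Suppose $e\ge0$. Taking $m=0$, we see that $V_i/\pi V_i$ has codimension $c$ in $H^0(I)$. Taking $m=e$, we see that $H^0(I)$ surjects onto $I/I(-eq)$. Hence $\rho(e)\ge e-c$. ∎

**Lemma 2.** *Let $J$ be a map of free $O$-modules of the same finite rank, with cokernel killed by $\pi^m$. Then the leading part of $\det J$ is determined by the reduction of $J$ modulo $\pi^{m+1}$, as a map of $O/\pi^{m+1}O$-modules.*

**Proof.** Choose any bases of the two reduced modules in which the reduction of $J$ is a diagonal matrix $J'$ with entries among $1,\pi,\dots,\pi^m$. Lift the bases to $O$. Since $\pi^mJ^{-1}$ has entries in $O$, we have $J^{-1}J'\equiv1$ modulo $\pi$. So $\det J$ and $\det J'$ have the same leading part. It is the map that takes the exterior product of the first basis to that of the second, modulo $\pi$. ∎

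To bound the cokernel of $J_i$ we pass from ordinary derivatives to the $D_a$ one power of $p$ at a time, through Berthelot's differential operators of finite level [3].

**Definition:** Let $Q=1$, or let $p>0$ and $Q=p^k$. For $a\ge0$ put
$$\gamma_a:=\lfloor a/Q\rfloor!,\qquad y_a:=\gamma_aD_af,\qquad \Lambda:=\sum_{a\ge0}Oy_a,\qquad\Lambda_{<a}:=\sum_{j<a}Oy_j.$$
The *set of orders of level $Q$* is
$$A_Q:=\{a\ge0:\ y_a\notin\Lambda_{<a}+\pi\Lambda\}.$$

By Lemma 1, the module $\Lambda\subseteq O^n$ is free of rank $n$. So $A_Q$ has $n$ elements, and the $y_a$ with $a\in A_Q$ form a basis of $\Lambda$. Item 2 below is an analogue of the $p$-adic criterion for order sequences in characteristic $p$; see [14].

**Lemma 3.**

1. *For every $m\ge0$, the set $A_Q\cap[0,m-1]$ has at least $\rho(m)$ elements. In particular, $A_Q\subseteq[0,d]$.*
2. *If $a\ge0$ and $a\notin A_Q$, then $a+Q\notin A_Q$.*

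**Proof.** Let $U:=\sum_{a<m}OD_af$. Then $\gamma_mU\subseteq\Lambda_{<m}$, while $y_a\in\gamma_mO^n$ for $a\ge m$. So $\Lambda/\Lambda_{<m}$ is a subquotient of $\gamma_mO^n/\gamma_mU\cong O^n/U$. As $O$ is a principal ideal domain, this subquotient can be generated by $n-\rho(m)$ elements. Its minimal number of generators is the number of $a\in A_Q$ with $a\ge m$. Together with Lemma 1, this proves item 1.

For $0\le j\le Q$ we have
$$D_jy_a=\kappa_{ja}\,y_{a+j},\qquad \kappa_{ja}:=\binom{a+j}{j}\frac{\gamma_a}{\gamma_{a+j}}.$$
If $Q=1$, then $\kappa_{ja}=1$. If $Q=p^k$, Legendre's formula gives
$$v(\kappa_{ja})=\sum_{h=1}^k\Big(\Big\lfloor\frac{a+j}{p^h}\Big\rfloor-\Big\lfloor\frac a{p^h}\Big\rfloor-\Big\lfloor\frac j{p^h}\Big\rfloor\Big).$$
In both cases $\kappa_{ja}\in R$, and $\kappa_{Qa}$ is a unit. For $u\in O$ we have $D_Q(uy_a)=\sum_{j=0}^QD_{Q-j}(u)D_jy_a$. Therefore the $R$-linear operator $D_Q$ maps $\Lambda$ into $\Lambda$, and $\Lambda_{<a}$ into $\Lambda_{<a+Q}$. Applying it to a relation $y_a\in\Lambda_{<a}+\pi\Lambda$, we obtain $y_{a+Q}\in\Lambda_{<a+Q}+\pi\Lambda$. ∎

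**Theorem 4.** *The cokernel of $J_i$ is killed by $p^b$.*

**Proof.** By item 2 of Lemma 3, we have $A_1=[0,r]$. So there are unique $G_{aj}\in F$ with
$$D_af=\sum_{j=0}^rG_{aj}D_jf,\qquad\text{and}\qquad \frac{a!}{j!}\,G_{aj}\in O.\tag{4.1}$$
By Lemma 1, the vectors $D_0f,\dots,D_df$ generate $O^n$. It is thus enough to show that $p^bG_{aj}\in O$ for $a\le d$, for then $p^bJ_i^{-1}$ has entries in $O$. If $p=0$, this follows from (4.1).

Assume $p>0$. For $k\ge0$ put
$$E_k(a,j):=-v\Big(\frac{\lfloor a/p^k\rfloor!}{\lfloor j/p^k\rfloor!}\,G_{aj}\Big),\qquad E_k:=\max_{a\le d,\ j\le r}E_k(a,j).$$
Taking $a=j$ shows that $E_k\ge0$, and $E_0=0$ by (4.1). For large $k$ we have $E_k=\max(-v(G_{aj}))$. So it suffices to prove that
$$E_k\le E_{k-1}+\beta_k\qquad\text{for all } k\ge1.\tag{4.2}$$

Let $Q:=p^k$. We first check that $\beta_k\ge0$. This is clear if $e\le0$. If $e>0$, then $g+c=d-r\ge1$, whence $\lfloor e/Q\rfloor-c\le\lfloor d/Q\rfloor$; moreover $\lfloor e/Q\rfloor-c\le e-1-c\le r$. Thus (4.2) holds if $E_k=0$.

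Suppose $E_k>0$, and choose $\tau\in R$ with $v(\tau)=E_k$. Let $M:=Oy_0+\dots+Oy_r$. The definition of $E_k$ says that $\tau\Lambda\subseteq M$ and $\tau\Lambda\not\subseteq\pi M$. Since the $y_a$ with $a\in A_Q$ generate $\Lambda$, there is $a\in A_Q$ such that
$$\tau y_a=u_0y_0+\dots+u_ry_r,$$
with $u_0,\dots,u_r\in O$ not all divisible by $\pi$. Let $j$ be the largest index for which $u_j$ is a unit. Then $E_k(a,j)=E_k$. Also, $\tau y_a\in\pi\Lambda$, so $y_j\in\Lambda_{<j}+\pi\Lambda$. That is, $j\notin A_Q$. By Legendre's formula,
$$E_k=E_{k-1}(a,j)+\lfloor a/Q\rfloor-\lfloor j/Q\rfloor\le E_{k-1}+\lfloor a/Q\rfloor-\lfloor j/Q\rfloor.\tag{4.3}$$

By Lemma 3, we have $a\le d$, and all nonnegative integers among $a,a-Q,a-2Q,\dots$ lie in $A_Q$. As $A_Q$ has $r+1$ elements,
$$\lfloor a/Q\rfloor\le\min(r,\lfloor d/Q\rfloor).$$
Likewise, none of $j,j+Q,\dots,j+cQ$ lies in $A_Q$. By Lemmas 1 and 3, the set $A_Q$ omits at most $c$ elements of $[0,e-1]$. So $j+cQ\ge e$, and
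$$\lfloor j/Q\rfloor\ge\max(0,\lfloor e/Q\rfloor-c).$$
Now (4.2) follows from (4.3). ∎

The same lattices bound the order of vanishing of the Wronskian along $C_i$. For $m\ge r$, let $N_Q(m)$ be the largest number of unordered pairs congruent modulo $Q$ in an $n$-element subset of $[0,m]$.

**Proposition 5.** *If $p>0$, then*
$$v(\det J_i)\le\sum_{k\ge1}\big(N_{p^k}(d)-N_{p^k}(r)\big).$$

**Proof.** Let $\Phi_k$ be the valuation of the determinant of a basis of $\Lambda$ for $Q=p^k$. It is the least valuation of a determinant formed by $n$ of the $y_a$. Using the indices $a\in A_Q$ at level $p^{k-1}$, we get
$$\Phi_{k-1}\le\Phi_k+\sum_{a\in A_Q}\lfloor a/Q\rfloor.$$
By Lemma 3, the last sum counts the pairs in $A_Q$ that are congruent modulo $Q$, and is at most $N_Q(d)$. For large $k$ we have $\Phi_k=0$. Finally, $\Phi_0=v(\det J_i)+\sum_{j\le r}v(j!)$, and $\sum_{j\le r}v(j!)=\sum_{k\geq1}N_{p^k}(r)$. ∎

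## 3. Ramification points

The *limit* of a closed point of $C(\eta)$ is the cycle of the special fibre of its closure in $C$. We extend $\lim$ to $0$-cycles by linearity.

Let $I$ be a torsion-free sheaf of rank $1$ on a reduced curve, and $\sigma$ a rational section of $I$ that is nonzero on each component. We denote by $\operatorname{div}\sigma$ the cycle whose weight at $q$ is
$$\operatorname{length}(I_q/\mathcal O_qu\sigma)-\operatorname{length}(\mathcal O_q/u\mathcal O_q),$$
where $u\in\mathcal O_q$ is any nonzerodivisor with $u\sigma\in I_q$.

**Lemma 6.**

1. *Let $h\in F^*$, and let $h_i$ be its leading part along $C_i$. Then $\lim\operatorname{div}h=\sum_i\nu_{i*}\operatorname{div}h_i$.*
2. *Let $\mathcal I$ be an $S$-flat coherent sheaf on $C$ whose fibres are torsion-free of rank $1$. Let $\sigma$ be a rational section generating $\mathcal I$ at the generic points of $C(s)$. Then $\lim\operatorname{div}\sigma(\eta)=\operatorname{div}\sigma(s)$.*

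**Proof.** Let $A$ be the local ring of $C$ at a closed point $q\in C(s)$. It is a Noetherian local domain of dimension $2$. For such a ring the tame symbols $\partial_{\mathfrak p}$ satisfy
$$\sum_{\operatorname{ht}\mathfrak p=1}\operatorname{ord}_{A/\mathfrak p}\partial_{\mathfrak p}(h',h)=0$$
for all nonzero $h',h$ in the fraction field [13]. Take $h'=\pi$. The symbol is $\pi^{\operatorname{ord}_{\mathfrak p}h}$ if $\pi\notin\mathfrak p$, and $\pm h_i^{-1}$ if $\mathfrak p$ defines $C_i$. This is item 1.

For item 2, prime avoidance gives $u\in A$, a nonzerodivisor modulo $\pi$, with $u\sigma\in\mathcal I_q$. The maps $u\colon A\to A$ and $u\sigma\colon A\to\mathcal I_q$ are injective modulo $\pi$, so their cokernels have no $\pi$-torsion. For either cokernel $M$, the length of $M/\pi M$ is therefore the weight at $q$ of the limit of the cycle of $M[1/\pi]$; see [10, Lemma A.2.7]. Subtracting the two equalities proves item 2. ∎

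**Set-up:** Let $\omega$ be the relative dualizing sheaf of $C/S$. It is flat over $S$ and restricts to the dualizing sheaves of the fibres. Choose nonzero rational sections $\sigma$ of $L_\eta$ and $\alpha$ of $\omega(\eta)$. The Wronskian of a basis of $V_\eta$ can be written as $h\sigma^n\alpha^{\binom n2}$ with $h\in F^*$. The *ramification cycle* of $(V_\eta,L_\eta)$ is
$$Z_\eta:=\operatorname{div}h+n\operatorname{div}\sigma+\tbinom n2\operatorname{div}\alpha.$$
It does not depend on the choices. When $C(\eta)$ is Gorenstein, it is the cycle of the usual ramification divisor.

For each $i$, choose an invertible sheaf $M_i$ on $\widetilde C_i$ with generic stalk $L_i/\pi L_i$. Any choice will do, for instance the sheaf generated by $V_i/\pi V_i$. The leading part of $\det J_i$ is a nonzero rational section of $M_i^{\otimes n}\otimes\omega_{\widetilde C_i}^{\otimes\binom n2}$, well defined up to a scalar. Let $Z_i$ be its divisor. For $q\in C(s)$, let $\delta_q$ be the colength of $\mathcal O_{C(s),q}$ in its normalization.

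**Definition:** Let $\sigma_i$ be the leading part of $\sigma$ along $C_i$, viewed as a rational section of $M_i$. The *connecting numbers* $l_q$ are defined by
$$\sum_ql_q\,q=\sum_i\nu_{i*}\operatorname{div}\sigma_i-\lim\operatorname{div}\sigma.$$
By item 1 of Lemma 6, they depend only on $L_\eta$ and the $M_i$, and not on $\sigma$.

**Theorem 7.**

1. *The divisor $Z_i$ is determined by $M_i$ and the limit linear system on $C_i$ modulo $p^b\pi$. If $p=0$ or $b=0$, it is the divisor of the Wronskian of $V_i/\pi V_i$.*
2. *The limit of the ramification cycle is*
$$\lim Z_\eta=\sum_{i=1}^t\nu_{i*}Z_i+(r+1)\sum_{q\in C(s)}(r\delta_q-l_q)\,q.$$

**Proof.** By Theorem 4 and Lemma 2, the leading part of $\det J_i$ is obtained by diagonalizing $J_i$ modulo $p^b\pi$. If $p=0$ or $b=0$, then $J_i$ is an isomorphism, and this leading part is the determinant of $J_i$ modulo $\pi$. This proves item 1.

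For item 2, choose $\alpha$ generating $\omega$ at the generic points of $C(s)$. Let $\alpha_i$ be the differential it induces on $\widetilde C_i$. Changing the basis of $V_\eta$ multiplies the leading part of the Wronskian by a nonzero constant. So
$$Z_i=\operatorname{div}h_i+n\operatorname{div}\sigma_i+\tbinom n2\operatorname{div}\alpha_i.\tag{7.1}$$
By duality, $\bigoplus_i\nu_{i*}\omega_{\widetilde C_i}$ has colength $\delta_q$ in $\omega(s)$ at $q$, just as $\mathcal O_{C(s)}$ has in $\bigoplus_i\nu_{i*}\mathcal O_{\widetilde C_i}$. Hence item 2 of Lemma 6 gives
$$\lim\operatorname{div}\alpha=\sum_i\nu_{i*}\operatorname{div}\alpha_i+2\sum_q\delta_q\,q.\tag{7.2}$$
Now take the limits of the three terms of $Z_\eta$, using item 1 of Lemma 6, the definition of the $l_q$, and (7.2), respectively. By (7.1), the result is $\sum_i\nu_{i*}Z_i+\sum_q(n(n-1)\delta_q-nl_q)\,q$. ∎

Suppose that $C$ is regular and $C(s)$ is nodal. By [8, Thm. 1], there is a distinguished invertible extension $\mathcal L_i$ of $L_\eta$ for which $V_\eta\cap H^0(\mathcal L_i)$, taken modulo $\pi$, restricts injectively to $C_i$. For $i\ne j$, the number $l_{ij}$ of [8] is the coefficient of $C_j$ in the divisor $D$, supported on the components other than $C_i$, for which $\mathcal L_i\cong\mathcal L_j(D)$. Let $L_i$ be the stalk of $\mathcal L_i$ at the generic point of $C_i$, so that $V_i=V_\eta\cap H^0(\mathcal L_i)$. Let $M_i:=\nu_i^*\mathcal L_i$.

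**Corollary 8.** *In this situation, let $w_q$ and $w^i_q$ be the weights of $q$ in $\lim Z_\eta$ and $\nu_{i*}Z_i$. Then $w^i_q$ depends only on the restriction of $(V_i,\mathcal L_i)$ to the divisor $mC_i$, where $\pi^mR=p^b\pi R$. Moreover:*

1. *if $C_i$ is the only component through $q$, then $w_q=w_q^i+r(r+1)\delta_q$;*
2. *if $q\in C_i\cap C_j$ with $i\neq j$, then $w_q=w_q^i+w_q^j+(r+1)(r-l_{ij})$.*

**Proof.** By Theorem 7, we need only compute $l_q$. In the first case, let $\sigma$ generate $\mathcal L_i$ at $q$; we get $l_q=0$. In the second, let $\sigma$ generate $\mathcal L_j$ at $q$. Then $q$ appears in neither $\lim\operatorname{div}\sigma$ nor $\operatorname{div}\sigma_j$. As a section of $\mathcal L_j(D)$, our $\sigma$ has divisor $l_{ij}C_j$ near $q$. So $\sigma_i$ has order $l_{ij}$ at $q$, and $l_q=l_{ij}$. ∎

For $p=0$ this is [8, Thm. 7]. The term $r(r+1)\delta_q$ does not appear there because the dualizing sheaf of $C_i$ is used in place of that of $\widetilde C_i$.

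**Corollary 9.** *Suppose that $C(s)$ is integral. Let $\mathcal I$ be an $S$-flat coherent extension of $L_\eta$ with $\mathcal I(s)$ torsion-free, and put $V:=V_\eta\cap H^0(\mathcal I)$. Then $\lim Z_\eta$ depends only on $(C,\mathcal I,V)$ modulo $p^b\pi$.*

*In particular, if $C(s)$ is integral and $C(\eta)$ is smooth of genus $g\ge2$, then the limit of the Weierstrass points depends only on $C$ modulo $(2g-2)!\,\pi$.*

**Proof.** Take for $L_1$ the stalk of $\mathcal I$, and for $M_1$ the quotient of $\nu_1^*\mathcal I(s)$ by its torsion. Since $\mathcal I(s)$ is torsion-free, $V_1=V$. By item 2 of Lemma 6, the $l_q$ depend only on $\mathcal I(s)$. Now apply Theorem 7.

For the canonical system take $\mathcal I=\omega$. Here $b=v((2g-2)!)$ if $p>0$. The module $H^0(\omega)$ commutes with base change, because $h^1(\omega)=1$ on both fibres. ∎

**Remark 10.** Nonreduced special fibres can be handled by base change. After a finite extension of $R$, any flat projective model of a smooth curve is dominated by one with reduced special fibre. Theorem 7 applies to the latter, with the same $b$, and limits of cycles commute with pushforward.

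## 4. Optimality

**Set-up:** From now on $p>0$. For a finite set $T$ of integers, put $P_T(X):=\prod_{u\in T}(X-u)$.

The Wronskian of $z^{a_0},\dots,z^{a_r}$ is
$$\det(D_jz^{a_h})=\prod_{h<j}\frac{a_j-a_h}{j-h}\cdot z^{\sum_j(a_j-j)}.\tag{$*$}$$
Let $T$ have $r$ elements, and let $a,x\notin T$ be distinct integers. In the system spanned by $z^a$ and the $z^u$ with $u\in T$, replace $z^a$ by $z^a+\varepsilon z^x$. By $(*)$, this multiplies the Wronskian by
$$1+\varepsilon\,\frac{P_T(x)}{P_T(a)}\,z^{x-a}.\tag{$**$}$$
The leading part of this factor is nonconstant if $v(\varepsilon)\le v(P_T(a))-v(P_T(x))$.

**Lemma 11.** *Let $U$ be a set of $r+c$ integers. Let $a,x\notin U$ be integers with $a\not\equiv x$ modulo $p$. Let $\mu_k(a)$ and $\mu_k(x)$ be the numbers of elements of $U$ congruent modulo $p^k$ to $a$ and to $x$. Then some $r$-element subset $T\subseteq U$ satisfies*
$$v(P_T(a))-v(P_T(x))=\sum_{k\ge1}\big(\min(r,\mu_k(a))-\max(0,\mu_k(x)-c)\big).$$

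**Proof.** List the $u\in U$ by decreasing value of $v(u-a)-v(u-x)$, and let $T$ consist of the first $r$. For each $k$, the elements congruent to $a$ modulo $p^k$ form an initial segment of the list, and those congruent to $x$ form a final segment. So $T$ contains $\min(r,\mu_k(a))$ of the former and $\max(0,\mu_k(x)-c)$ of the latter. Sum over $k$. ∎

For a numerical semigroup $H$, let $C_H$ be the projective curve obtained from the spectrum of the ring spanned by the $z^h$, $h\in H$, by adding the smooth point $z=\infty$. Its arithmetic genus is the number of gaps of $H$.

We shall use two standard facts [11, §29]. An integral projective curve is smoothable if and only if its singularities are, and a flat limit of smoothable curves is smoothable.

**Lemma 12.** *For each $g\ge1$ there is a numerical semigroup $H$ with $g$ gaps such that $p\in H$, the largest gap $\varphi$ is $2g-1$ or $2g-2$, and $C_H$ is smoothable in characteristic $0$.*

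**Proof.** We work over $\mathbf C$. Write $g=g_0+mp$ with $1\le g_0\le p$. Put $\varphi_0:=2g_0-1$, unless this number is $p$, in which case put $\varphi_0:=2g_0-2$. Let $H_0$ be the semigroup with gaps $1,\dots,g_0-1,\varphi_0$. It contains $p$.

The largest gap of $H_0$ is less than twice its least positive element, and its weight $\varphi_0-g_0$ is less than its genus $g_0$. By Eisenbud and Harris [7] and Komeda [12], every semigroup with these two properties is the Weierstrass semigroup of a point on a smooth curve. The filtration by pole order degenerates that curve to $C_{H_0}$, which is thus smoothable.

Let $y:=z^p$, and let $B$ be the semigroup ring of $H_0$. It is the direct sum of $p$ free $\mathbf C[y]$-modules of rank $1$, one for each class of exponents modulo $p$. Let $B'$ be the sum of all of them but the one for the class of $\varphi_0$. For a monic $h\in\mathbf C[y]$ of degree $m$, consider the subring
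$$B_h:=\mathbf C[y]+hB'+h^2B.$$
It has codimension $m(p-2)+2m=mp$ in $B$. As $h$ varies, these rings define a flat family of projective curves of arithmetic genus $g$. For $h=y^m$ we get the curve $C_H$ of a semigroup $H$ that contains $p$ and has largest gap $\varphi_0+2mp$.

Now let $h$ have distinct nonzero roots. At $z=0$ the curve has the singularity of $C_{H_0}$. Over a root $y_0$ of $h$ it has a point with $p$ branches, indexed by the roots $\zeta$ of $\zeta^p=y_0$. The complete local ring there consists of the tuples $(u_\zeta)$ of power series in $y-y_0$ with equal constant terms and with $\sum_\zeta\zeta^{-\varphi_0}u_\zeta'(y_0)=0$. For $p=2$ this is a tacnode. For $p>2$ it is the singularity of $p$ general lines through the origin of $\mathbf A^{p-1}$. The latter is a hyperplane section through the vertex of the cone over an elliptic normal curve, and is smoothed by moving the hyperplane. So the general member of the family is smoothable, and hence so is $C_H$. ∎

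**Theorem 13.** *Suppose that $d\ge2g-1$ and $r\le d-g$, or that $(r,d)=(g-1,2g-2)$. Suppose that $b>0$. Then, over a suitable $R$ of residue characteristic $p$, there are two triples $(C,\mathcal I,V)$ and $(C',\mathcal I',V')$ as in Corollary 9 such that:*

1. *their generic fibres are systems of rank $r$ and degree $d$ on smooth curves of genus $g$;*
2. *they are isomorphic modulo $p^b$;*
3. *this isomorphism does not carry one limit ramification cycle to the other.*

*Thus $p^b\pi$ cannot be replaced by $p^b$ in Theorem 7 or Corollary 9.*

**Proof.** Put $\varepsilon:=p^b$, and begin with $R$ the ring of Witt vectors of $\overline{\mathbf F}_p$.

Suppose first that $g=0$. Lemma 11, with $U=[1,d]$, $a=0$ and $x=-1$, gives $T$ with $v(P_T(0))-v(P_T(-1))=b$. As $P_T$ has degree $r$, the number $P_T(-1)$ is an integral linear combination of $P_T(0),\dots,P_T(r)$. So there is $x'\in[0,r]$ with $v(P_T(x'))\le v(P_T(-1))$, and necessarily $x'\notin T\cup\{0\}$. By $(**)$, the two systems of degree $d$ on $\mathbf P^1_R$
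$$\langle1,\ z^u:u\in T\rangle\quad\text{and}\quad\langle1+\varepsilon z^{x'},\ z^u:u\in T\rangle$$
are as required.

Let now $g\ge1$. Let $H$ and $\varphi$ be as in Lemma 12, and let $G$ be the set of gaps of $H$. Since $p\in H$, no gap is divisible by $p$. For the same reason, a positive integer congruent to $\varphi$ modulo $p$ is a gap if and only if it is at most $\varphi$. We first construct two triples over $R$ with singular generic fibres, and then smooth them.

Put $\alpha_u:=z^{-u}\,dz/z$. By Rosenlicht's description of the dualizing sheaf $\omega$ of $C_H$, the form $\alpha_u$ is a section of $\omega$ near $z=0$ if $u\in G$ or $u<0$. Let $\mathcal N$ be the invertible sheaf of rational functions on $C_H$ generated by $1+\varepsilon z^\varphi$ near the section $z=0$, and by $1$ elsewhere. It is trivial modulo $\varepsilon$. There are three cases. In each we specify $U,a,x$, and let $T$ be given by Lemma 11.

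(i) *$d\ge2g-1$, and either $\varphi=2g-1$ or $p\nmid e+1$.* Take $U=H\cap[1,d]$, $a=0$ and $x=\varphi$. Then $U$ has $d-g=r+c$ elements, and
$$\mu_k(a)=\lfloor d/p^k\rfloor,\qquad\mu_k(x)=\lfloor(d-\varphi)/p^k\rfloor=\lfloor e/p^k\rfloor.$$
Let $C=C'=C_H$, $\mathcal I=\mathcal O(d\infty)$ and $\mathcal I'=\mathcal I\otimes\mathcal N$. Put
$$V=\langle1,\ z^u:u\in T\rangle,\qquad V'=\langle1+\varepsilon z^\varphi,\ z^u:u\in T\rangle.$$
For $u\in T$, the function $z^u$ is a section of $\mathcal I'$, because $z^u/(1+\varepsilon z^\varphi)\equiv z^u$ modulo $z^{\varphi+1}$.

(ii) *$d\ge2g-1$, $\varphi=2g-2$ and $p\mid e+1$.* Here $d=\varphi+e+1$ is prime to $p$. Take $U=(G\setminus\{\varphi\})\cup[-e,-1]$, $a=\varphi$ and $x=0$. Again $U$ has $d-g$ elements, and
$$\mu_k(a)=\lfloor(d-1)/p^k\rfloor=\lfloor d/p^k\rfloor,\qquad\mu_k(x)=\lfloor e/p^k\rfloor.$$
Let $C=C'=C_H$, $\mathcal I=\omega((e+1)\infty)$ and $\mathcal I'=\mathcal I\otimes\mathcal N$. Put
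$$V=\langle\alpha_\varphi,\ \alpha_u:u\in T\rangle,\qquad V'=\langle\alpha_\varphi+\varepsilon\alpha_x,\ \alpha_u:u\in T\rangle.\tag{13.1}$$
Then $V'\subseteq H^0(\mathcal I')$, because $z^\varphi\alpha_\varphi=\alpha_0$, while $z^\varphi\alpha_u$ has no pole at $z=0$ for $u<\varphi$.

(iii) *$(r,d)=(g-1,2g-2)$.* As $b>0$, we have $p<\varphi$. Take $U=T=G\setminus\{\varphi\}$ and $a=\varphi$. Let $x$ be the least positive element of $H$. Since $x\le p$ and $p\in H$, no gap is congruent to $x$ modulo $p$. So
$$\mu_k(a)=\lfloor(\varphi-1)/p^k\rfloor=\lfloor d/p^k\rfloor,\qquad\mu_k(x)=0.$$
Let $C=C_H$. Define $C'$ in the same way, replacing $z^x$ by $z^x-\varepsilon z^\varphi$ in the monomial basis of the ring. The formal substitution $z\mapsto z(1-\varepsilon z^{\varphi-x})^{1/x}$ identifies the singularities of $C(\eta)$ and $C'(\eta)$, so both curves are smoothable. Let $\mathcal I$ and $\mathcal I'$ be the dualizing sheaves. By Rosenlicht's description, their modules of sections are the $V$ and $V'$ of (13.1).

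In all three cases the two triples agree modulo $\varepsilon$, and $v(P_T(a))-v(P_T(x))=b$. Apply $(**)$, in the variable $1/z$ for (ii) and (iii). It shows that the leading parts of the two Wronskians have different divisors.

It remains to smooth the generic fibres. Embed $C$ in a projective space over $R$ by a large multiple of $\infty$. The Hilbert point of $C(\eta)$ lies in the closure of the open set of smooth curves. After a finite extension of $K$, it is therefore the image of a rational point of a smooth curve whose other points map to that open set. By the implicit function theorem, there are other rational points arbitrarily close to this one. As the Hilbert scheme is projective over $R$, a close enough point gives a flat projective $C^\dagger$ over $R$, with smooth generic fibre, that agrees with $C$ modulo $p^{b+1}$.

Invertible sheaves modulo $p^{b+1}$ lift to $C^\dagger$, since $R$ is complete and the obstructions lie in an $H^2$ on a curve. The dualizing sheaf lifts to that of $C^\dagger$. So $\mathcal I$ modulo $p^{b+1}$ lifts to a flat sheaf $\mathcal I^\dagger$. Its $h^1$ on both fibres is $0$ in cases (i) and (ii), and $1$ in case (iii), where we take $\mathcal I^\dagger$ to be the dualizing sheaf. Thus $H^0(\mathcal I^\dagger)$ commutes with base change, and $V$ modulo $p^{b+1}$ lifts to a direct summand $V^\dagger$ of it. By Theorem 4 for $V^\dagger$, and by Lemma 2, the Wronskians of $V^\dagger$ and $V$ have the same leading part.

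Do the same for $(C',\mathcal I',V')$, over a common extension of $R$. The two new triples agree modulo $p^b$. In the formula of Theorem 7 they have the same $\delta_q$ and $l_q$, but different $Z_1$. Since $\nu_1$ is bijective, their limit ramification cycles differ. ∎

## 5. Cases

**Case 14.** (Monomial systems) Proposition 5 is sharp for every $r$ when $d+1=up^m$ with $1\le u\le p$. Write the elements of $[0,d]$ in base $p$, and order them lexicographically, starting from the units digit. For each $k\le m$, the classes modulo $p^k$ are then consecutive blocks of equal size. The set $A$ of the first $n$ elements fills these blocks one at a time. By convexity, it has $N_{p^k}(d)$ congruent pairs, for all $k$ at once. By $(*)$, the system $\langle z^a:a\in A\rangle$ on $\mathbf P^1_R$ attains the bound.

For other $d$ we do not know the best bound, and monomial systems need not be extremal. For $p=2$, $r=3$ and $d=5$, Proposition 5 gives $v(\det J_1)\le3$, while monomial systems reach only $2$. Yet
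$$\langle1-10z^3,\ z,\ z^4,\ z^5-10z^2\rangle$$
has Wronskian $40z(1-z^3)^2$, of valuation $3$.

**Case 15.** (Equal characteristic) The hypothesis that $K$ has characteristic $0$ cannot be removed. Over $\overline{\mathbf F}_p[[\pi]]$, the pencils
$$\langle1,\ z^p+\pi^mz\rangle\quad\text{and}\quad\langle1+\pi^mz,\ z^p\rangle$$
agree modulo $\pi^m$. Their Wronskians are $\pi^m$ and $-\pi^mz^p$, so their limit ramification divisors differ. As $m$ is arbitrary, no thickening bounded in terms of $p,g,r,d$ determines the limit.
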